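\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,txfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\might}[1]{\langle #1\rangle}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\Rk}{\mathsf{Rk}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Intuitionistically complete logics of counterfactuals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We determine the conditional logics that arise when closest-world semantics is read in first-order intuitionistic logic, with \emph{would} and \emph{might} both primitive. For the preferential logic of Burgess and Veltman, for Lewis's $\mathsf V$, $\mathsf{VW}$ and $\mathsf{VC}$, and for Stalnaker's $\mathsf{C2}$, we give finite extensions of Olkhovikov's $\mathsf{IntCK}$ which are strongly complete for this reading, and we prove them decidable. We also prove a general transfer theorem. For every class of finite orders closed under suborders and duplication of points, with or without centering, the intuitionistic logic is axiomatized by a few fixed schemes together with the classical theorems of an explicit syntactic form. It therefore depends only on the classical logic. It is decidable whenever the class is.
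\end{quote}
\begin{quote}
{\bf Keywords.} conditional logic, counterfactuals, intuitionistic logic, strong completeness, decidability
\end{quote}

\section{Introduction}
The question behind this paper is what becomes of the familiar logics of counterfactuals when their semantics is understood intuitionistically. By the \emph{familiar} logics we mean those in which a conditional speaks about the closest worlds satisfying its antecedent. These are Stalnaker's $\mathsf{C2}$ \cite{stalnaker}, Lewis's $\mathsf V$, $\mathsf{VW}$ and $\mathsf{VC}$ \cite{lewis}, and the preferential logic $\mathsf{PCL}$ \cite{burgess,veltman}, which also underlies nonmonotonic reasoning \cite{klm}. By the \emph{intuitionistic counterpart} of such a logic we mean, following Simpson \cite{simpson} and Olkhovikov \cite{olk}, the set of formulas whose validity follows from the axioms on closeness by intuitionistic reasoning alone. We want this counterpart for the \emph{full} language, which has both the would-conditional $\boxright$ and the might-conditional $\Diamondright$.

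Intuitionistic conditional logic was initiated by Weiss \cite{weiss}. Ciardelli and Liu \cite{cl} axiomatized versions of $\mathsf{VC}$ and $\mathsf{C2}$ without $\Diamondright$, for Kripke models with selection functions, and asked what happens when $\Diamondright$ is added. Dufty and de Groot \cite{dg} proved Kripke completeness for many further $\Diamondright$-free systems. Dalmonte and Girlando \cite{dalg} gave proof systems for basic logics with both conditionals and for some of their extensions. Zaitsev \cite{zaitsev} has announced birelational semantics for systems in the style of Lewis. The closest work to ours is \cite{olk}. It introduces $\mathsf{IntCK}$ and proves it complete for an intuitionistic reading of the semantics of Chellas's basic logic \cite{chellas}, in which closeness plays no role. To our knowledge, no such theorem was available for any logic of closeness.

There are two obstacles. First, classically interchangeable formulations of the semantics come apart, and two of the usual ones lead to excluded middle (Proposition \ref{P:nogo}). What survives is the closest-world clause, with well-foundedness expressed as induction. Second, the classical completeness proofs give every world a definite place in an order. Intuitionistically, the place of a world may be undecided, and two worlds may later turn out to be equal.

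For this reading we answer the question as follows. Each of the logics named above has a counterpart which is finitely axiomatizable and decidable (Theorems \ref{T:main} and \ref{T:dec}). The axioms are not quite the expected ones: cautious monotonicity has to be strengthened by a double negation. Moreover, the answer extends to every class of finite orders closed under suborders and duplication of points, such as the interval orders or the semiorders. For all these classes, one recipe produces the intuitionistic axioms from the classical logic.

We use the canonical model of \cite{olk}, and its idea of unravelling that model into a sheaf. The two explicit orders in Section \ref{sub:charts} adapt the classical constructions of \cite{klm} and \cite{lewis,lm}. Finite labelled trees connected by homomorphisms are a standard tool in intuitionistic and two-dimensional modal logic \cite{simpson,gkwz,fd}. The new ingredients are the definite formulas, and the atlases which let the place of a world be decided gradually.

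Section \ref{S:prel} recalls what we need from the literature. Section \ref{S:logics} gives the semantics and the axioms, and Section \ref{S:compl} proves completeness and decidability. Section \ref{S:other} compares the new logics with their neighbours, and Section \ref{S:concl} discusses the scope of the results. One technical proof is placed in the appendix.

\section{Preliminaries}\label{S:prel}
Our own metatheory is classical, and IH stands for the induction hypothesis. We write $\vdash_i$ and $\vdash_c$ for derivability in intuitionistic and in classical first-order logic with equality. Let $\Phi^K$ result from $\Phi$ by inserting $\neg\neg$ after every universal quantifier. \emph{Kuroda's theorem} \cite[Ch.~2]{tvd} says that $X\vdash_c\Phi$ implies $\{\neg\neg\Psi^K\mid\Psi\in X\}\vdash_i\neg\neg\Phi^K$.

A \emph{system} is a set of classical structures together with a set of homomorphisms between them, its \emph{morphisms}, which contains the identities and is closed under composition. It is \emph{finite} if it consists of finitely many finite structures. In the definition of forcing at a structure $T$, atoms, $\wedge$, $\vee$ and $\exists$ are evaluated in $T$, while $\to$ and $\forall$ range over all morphisms with domain $T$. The finite chains of composable morphisms, ordered by extension, form a Kripke sheaf \cite[Section 4.2]{olk} with the same forcing relation. So $\vdash_i$ is sound for systems, and forcing is preserved along morphisms.

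The language $\mathcal L$ is built from propositional variables by $\top,\bot,\wedge,\vee,\to,\boxright,\Diamondright$. We write $[A]B$ for $A\boxright B$ and $\might AB$ for $A\Diamondright B$. A formula without conditionals is \emph{plain}. A \emph{logic} is a subset of $\mathcal L$ which contains intuitionistic propositional logic and the schemes
\begin{gather*}
[A](B\wedge C)\leftrightarrow[A]B\wedge[A]C,\qquad \might A(B\vee C)\leftrightarrow\might AB\vee\might AC,\qquad [A]\top,\qquad\neg\might A\bot,\\
\might AB\wedge[A]C\to\might A(B\wedge C),\qquad(\might AB\to[A]C)\to[A](B\to C),
\end{gather*}
and is closed under modus ponens, substitution, and replacement of equivalents in both arguments of both conditionals. The least logic is $\mathsf{IntCK}$. In every logic both conditionals are monotone in the consequent, and $\neg\might AB\leftrightarrow[A]\neg B$ is a theorem \cite[Lemma 4]{olk}.

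Given a logic $\Lambda$, a \emph{theory} is a consistent prime set $\Gamma\supseteq\Lambda$ closed under modus ponens. It is \emph{complete} if it is maximal consistent. A negation belongs to a theory iff it belongs to all its complete extensions. A theory $\Delta$ is an \emph{$A$-successor} of $\Gamma$ if, for all $B$,
\[
[A]B\in\Gamma\ \Rightarrow\ B\in\Delta\qquad\text{and}\qquad B\in\Delta\ \Rightarrow\ \might AB\in\Gamma.
\]
We call $A$ \emph{possible} at $\Gamma$ if $\Gamma$ has an $A$-successor.

\begin{lemma}\label{L:canon}
Let $\Gamma$ be a theory.
\begin{enumerate}
\item If $\Delta$ is an $A$-successor of $\Gamma$, then every theory extending $\Gamma$ has an $A$-successor extending $\Delta$.
\item If $\Delta$ is an $A$-successor of $\Gamma$, then every theory extending $\Delta$ is an $A$-successor of some theory extending $\Gamma$.
\item If $[A]B\notin\Gamma$, then some theory extending $\Gamma$ has an $A$-successor omitting $B$.
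\item Let $\Xi\neq\emptyset$ be closed under conjunction, up to equivalence. If $\might AB\in\Gamma$ for all $B\in\Xi$, then some $A$-successor of $\Gamma$ includes $\Xi$.
\end{enumerate}
\end{lemma}
For $\mathsf{IntCK}$ and a single formula in Part 4, these facts are established in \cite[Lemmas 6--11]{olk}. Part 4 in general follows from \cite[Lemma 6.4]{olk}, since consistency is finitary. They carry over to $\Lambda$, because a successor of a theory containing $\Lambda$ again contains $\Lambda$.

We will use two consequences without comment. If $\Gamma$ is complete, then every extension of an $A$-successor of $\Gamma$ is again one. If an $A$-successor of $\Gamma$ is complete, then it is an $A$-successor of every extension of $\Gamma$.

\section{The intuitionistic logics of closeness}\label{S:logics}
\subsection{Language and semantics}
By an \emph{order} we mean a strict partial order. An order $N$ is a \emph{pull-back} of $M$ if there is a map $g:N\to M$ such that $a<b$ iff $g(a)<g(b)$. Thus pull-backs arise by deleting points and duplicating points.

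\begin{definition}
An \emph{order class} is a class $\K$ of finite orders which contains the one-point order and is closed under pull-backs. We write $\Po$ for the class of all finite orders, and $\Rk$ for the class of \emph{ranked} orders, that is, of pull-backs of finite chains.

A \emph{specification} $\sigma$ is an order class $\K$ together with one of the options \emph{uncentered}, \emph{weakly centered} and \emph{centered}. Centered specifications also count as weakly centered. In addition, there are two \emph{linear} specifications, one uncentered and one centered, both with $\K=\Rk$. The eight specifications with $\K\in\{\Po,\Rk\}$ are called \emph{standard}.
\end{definition}

Our first-order language has a unary predicate for each propositional variable. It also has a predicate $Uxy$, read as `$y$ can be entertained at $x$', and a predicate $y<_xz$, read as `$y$ is closer to $x$ than $z$ is'. We write $U_x$ for $\{y\mid Uxy\}$.

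\begin{definition}
The theory $Th_\sigma$ consists of the universal closures of the following formulas:
\begin{align}
&{<_x}\text{ is an irreflexive transitive relation on }U_x\tag{Th1}\\
&\forall y(\forall z(z<_xy\to\Phi(z))\to\Phi(y))\to\forall y\Phi(y)\tag{Th2}\\
&\neg\exists(y_a)_{a\in N}\Big(\bigwedge_aUxy_a\wedge\bigwedge_{a<b}y_a<_xy_b\wedge\bigwedge_{a\not<b}\neg\,y_a<_xy_b\Big)\tag{Th3}\\
&Uxx\wedge\neg\,y<_xx\tag{ThW}\\
&Uxy\wedge\neg\,x<_xy\to y=x\tag{ThC}\\
&Uxy\wedge Uxz\wedge\neg\,y<_xz\wedge\neg\,z<_xy\to y=z\tag{ThS}
\end{align}
Here $\Phi$ is any formula, possibly with parameters, and $N$ is any finite order outside $\K$. The last three axioms are included only if $\sigma$ is weakly centered, centered, or linear, respectively.
\end{definition}

By Kuroda's theorem, any universal axioms that imply (Th3) classically also imply it intuitionistically. So (Th3) is the most cautious way to say that the orders belong to $\K$. For $\K=\Rk$ it yields, for $y,z,v\in U_x$,
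\begin{equation}\label{E:negtrans}
\neg\,z<_xv\wedge\neg\,v<_xy\to\neg\,z<_xy.
\end{equation}
Indeed, a counterexample would form a three-point order with exactly one comparable pair, and this order is not ranked.

Put $\Min_\Phi(x,y):=Uxy\wedge\Phi(y)\wedge\neg\exists z(z<_xy\wedge\Phi(z))$. The \emph{standard translation} $ST_x$ sends $p$ to $px$ and commutes with the propositional connectives. Writing $\Min_A$ for $\Min_{ST(A)}$, we set
\begin{align*}
ST_x([A]B)&:=\forall y(\Min_A(x,y)\to ST_y(B)),\\
ST_x(\might AB)&:=\exists y(\Min_A(x,y)\wedge ST_y(B)).
\end{align*}
The logics we study are
\[
\Int_\sigma:=\{\phi\mid Th_\sigma\vdash_i\forall xST_x(\phi)\},\qquad \Cl_\sigma:=\{\phi\mid Th_\sigma\vdash_c\forall xST_x(\phi)\}.
\]
By the classical completeness theorems \cite{burgess,lewis}, $\Cl_\sigma$ is $\mathsf{PCL}$ for uncentered $\Po$. It is $\mathsf V$, $\mathsf{VW}$ and $\mathsf{VC}$ for the three options over $\Rk$. It is $\mathsf{VS}$ and $\mathsf{C2}$ for the two linear specifications.

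Induction gives the limit assumption in the following form.
\begin{lemma}\label{L:limit}
$Th_\sigma\vdash_iUxy\wedge\Phi(y)\to\neg\neg\exists z((z=y\vee z<_xy)\wedge\Min_\Phi(x,z))$.
\end{lemma}
\begin{proof}
We use (Th2) on $y$. Assume the antecedent, and assume that there is no such $z$. By IH and transitivity, no $z<_xy$ satisfies $\Phi$. Hence $\Min_\Phi(x,y)$, a contradiction.
\end{proof}

One might want to drop the double negation here. One might also follow Lewis in avoiding closest worlds, and let $A>B$ mean that every $y\in A$ has some $z\leq y$ in $A$ such that all $u\leq z$ in $A$ lie in $B$. Either choice already fails on small finite chains. The first part of the next proposition is the familiar objection to the least number principle.

\begin{proposition}\label{P:nogo}
Each of the following intuitionistically implies $P\vee\neg P$ for every proposition $P$.
\begin{enumerate}
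\item Every inhabited subset of the chain $0<1$ has a minimal element.
\item For all subsets of the chain $0<1<2$, if $A>D$ and $B>D$, then $A\cup B>D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(Part 1) Consider $\{1\}\cup\{0\mid P\}$. If $0$ is a minimal element, then $P$. If $1$ is, then $\neg P$.

(Part 2) Let $A=\{2\}$, $B=\{n\leq1\mid P\}$ and $D=\{0,2\}$. Then $A>D$ and $B>D$. Apply $A\cup B>D$ to $y=2$. If the resulting $z$ is in $B$, then $P$. If $z=2$, then $1\notin B$, so $\neg P$.
\end{proof}

\subsection{Axiomatization}
Consider the following schemes:
\begin{align}
&[A]A\tag{B1}\\
&([A\wedge B]C\to[A](B\to C))\wedge(\might A(B\wedge C)\to\might{A\wedge B}C)\tag{B2}\\
&[A]\neg\neg B\to(([A]C\to[A\wedge B]C)\wedge(\might{A\wedge B}C\to\might AC))\tag{B3}\\
&\neg[A]\neg B\to(([A]C\to[A\wedge B]C)\wedge(\might{A\wedge B}C\to\might AC))\tag{BV}\\
&A\to(([A]C\to C)\wedge(C\to\might AC))\tag{BW}\\
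&A\to((C\to[A]C)\wedge(\might AC\to C))\tag{BC}\\
&\might AC\to[A]C\tag{BS}
\end{align}
Let $\mathbb B_\sigma$ be the least logic containing (B1)--(B3), together with (BW) if $\sigma$ is weakly centered and (BC) if it is centered. For standard $\sigma$, the finite system $\mathbb F_\sigma$ adds to this (BV) if $\K=\Rk$, and (BS) if $\sigma$ is linear.

For arbitrary order classes we need one more notion. Put
\[
\Tr(C,E,A;B):=([A]B\to[C](E\wedge A\to B))\wedge(\might C(E\wedge A\wedge B)\to\might AB).
\]
As $B$ varies, these formulas say that each closest $C$-world satisfying $E$ and $A$ is a closest $A$-world.

\begin{definition}
A \emph{test} is a formula $\Tr(C,E,A;p)$ with $C,E,A$ plain and $p$ a variable, its \emph{test variable}. A formula is \emph{definite} if it has the form $\neg\neg\theta\to\tau$, where:
\begin{itemize}
\item $\tau$ is $\bot$ or a test;
\item $\theta$ is built by $\wedge$ and $\vee$ from plain formulas, negated tests, and formulas $\might CE$ and $\neg\might CE$ with $C,E$ plain;
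\item each occurrence of a test has its own test variable, which occurs only as the last argument of that test.
\end{itemize}
For non-linear $\sigma$, let $\mathbb D_\sigma$ be the least logic containing $\mathbb B_\sigma$ and all definite members of $\Cl_\sigma$.
\end{definition}

\begin{lemma}\label{L:sound}
Whenever they are defined, $\mathbb F_\sigma$ and $\mathbb D_\sigma$ are included in $\Int_\sigma$.
\end{lemma}
\begin{proof}
The axioms of $\mathsf{IntCK}$ translate into intuitionistic laws of quantification, and its rules preserve membership in $\Int_\sigma$. For substitution, note that $Th_\sigma$ is closed under substituting formulas for the unary predicates. Below we omit $x$, and we write $A(y)$ for $ST_y(A)$.

(B1) is trivial. (B2) holds because $\Min_A(y)\wedge B(y)$ implies $\Min_{A\wedge B}(y)$. For (B3) and (BV), we derive $\Min_A(y)$ from $\Min_{A\wedge B}(y)$ and the premise. So we assume $z<y$ and $A(z)$, and seek a contradiction; this allows us to discard double negations. For (B3), Lemma \ref{L:limit} gives $v<y$ with $\Min_A(v)$. Then $B(v)$ by the premise, against the minimality of $y$. For (BV), the premise gives $v$ with $\Min_A(v)$ and $B(v)$. Then $\neg\,z<v$ and $\neg\,v<y$, against \eqref{E:negtrans}.

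If $A(x)$, then (ThW) gives $\Min_A(x)$, and (ThC) shows that $\Min_A(y)$ implies $y=x$. This yields (BW) and (BC). Axiom (ThS) makes any two closest $A$-worlds equal, which yields (BS).

Now let $\neg\neg\theta\to\tau$ be a definite member of $\Cl_\sigma$. To a test $\Tr(C,E,A;p)$ associate the formula
\begin{equation}\label{E:inc}
\neg\exists y(\Min_C(x,y)\wedge E(y)\wedge A(y)\wedge\exists z(z<_xy\wedge A(z))).
\end{equation}
It intuitionistically implies the translation of the test. Let $\theta^\circ$ and $\tau^\circ$ be the translations of $\theta$ and $\tau$, with each test replaced by its associated formula.

We claim that $Th_\sigma\vdash_c\theta^\circ\to\tau^\circ$. Otherwise, take a classical countermodel. For each test whose formula \eqref{E:inc} fails, reinterpret the test variable as $\{y\}$, where $y$ witnesses the failure. This makes the test false. The new predicates are definable with parameters, so we still have a model of $Th_\sigma$. In it $\theta$ is true and $\tau$ is false, a contradiction.

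Next, $Th_\sigma\vdash_i\Psi^K$ for every axiom $\Psi$ of $Th_\sigma$. For the instance of (Th2) with $\Phi$, use the instance with $\neg\neg\Phi^K$; the other axioms are universal closures of $\forall$-free formulas. Both $\theta^\circ$ and $\tau^\circ$ are $\forall$-free, and $\tau^\circ$ is $\bot$ or a negation. So Kuroda's theorem gives $Th_\sigma\vdash_i\neg\neg\theta^\circ\to\tau^\circ$. Finally, $ST_x(\theta)\to\theta^\circ$ and $\tau^\circ\to ST_x(\tau)$ hold intuitionistically.
\end{proof}

The axioms have the following effect on theories.
\begin{lemma}\label{L:succ}
Let $\Gamma$ be a theory of a logic $\Lambda\supseteq\mathbb B_\sigma$, and let $A\to D\in\Lambda$.
\begin{enumerate}
\item Every $A$-successor of $\Gamma$ contains $A$. Every $D$-successor that contains $A$ is an $A$-successor.
\item Every $A$-successor of $\Gamma$ is a $D$-successor if $[D]\neg\neg A\in\Gamma$. Given (BV), the same holds if $\neg[D]\neg A\in\Gamma$.
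\item Given (BW), if $A\in\Gamma$, then $\Gamma$ is its own $A$-successor. Given (BC), if $\neg\neg A\in\Gamma$, then $\Gamma$ has no other $A$-successor. Given (BS), $\Gamma$ has at most one $A$-successor.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $D\wedge A$ is equivalent to $A$, Parts 1 and 2 are read off from (B1)--(B3) and (BV). The claims on (BW) and (BS) are equally direct. By (BC), every $\top$-successor of $\Gamma$ equals $\Gamma$. If $\neg\neg A\in\Gamma$, then $[\top]\neg\neg A\in\Gamma$ by (BC), so every $A$-successor is a $\top$-successor by Part 2.
\end{proof}

\section{Completeness and decidability}\label{S:compl}
Fix $\sigma$, let $\Lambda$ be $\mathbb F_\sigma$ or $\mathbb D_\sigma$, and fix a formula $\phi$. Let $d$ be its \emph{depth}, the maximal nesting of conditionals, counting both arguments. Let $\Sigma$ consist of $\top$ and the subformulas of $\phi$. Let $\A$ consist of $\top$ and the antecedents of the conditionals in $\Sigma$. A \emph{type} is a subset of $\Sigma$, and the type of a theory is $\tp(\Gamma):=\Gamma\cap\Sigma$.

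We first equip complete theories with finite classical orders. We then build a system in which every world eventually receives a place in such an order.

\subsection{Charts and atlases}\label{sub:charts}
A \emph{typed order} is a finite order $M$ with a type $t(m)$ for each point $m$. For $A\in\A$, the point $m$ is \emph{$A$-minimal} if $A\in t(m)$ and no $m'<m$ has $A\in t(m')$.

A \emph{gap} is a tuple $(\Gamma,C,\Delta,A)$ with $C,A\in\A$, where $\Delta$ is a $C$-successor of $\Gamma$ which contains $A$ but is not an $A$-successor of $\Gamma$. A pair $(\Gamma',M)$ \emph{exposes} this gap if:
\begin{itemize}
\item $\Gamma'\supseteq\Gamma$ is complete and has a complete $C$-successor $\Theta\supseteq\Delta$;
\item some point of $M$ of type $\tp(\Theta)$ is $C$-minimal but not $A$-minimal.
\end{itemize}

\begin{definition}
A \emph{chart} for a complete theory $\Gamma$ is a typed order $M\in\K$ such that:
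\begin{enumerate}
\item[(c1)] for each $A\in\A$, the types of the $A$-minimal points are exactly the types of the complete $A$-successors of $\Gamma$;
\item[(c2)] $(\Gamma,M)$ exposes every gap that begins with $\Gamma$;
\item[(c3)] if $\sigma$ is weakly centered, $M$ has a designated minimal point $c$ with $t(c)=\tp(\Gamma)$; if $\sigma$ is centered, $c$ is the least point.
\end{enumerate}
An \emph{atlas} assigns to each complete $\Gamma$ a nonempty set $\mathbb M(\Gamma)$ of charts for $\Gamma$. We require that only finitely many charts occur altogether, and that every gap is exposed by some $(\Gamma',M)$ with $M\in\mathbb M(\Gamma')$.
\end{definition}

We begin with $\Lambda=\mathbb F_\sigma$. Define
\[
\kappa(C,A):=\begin{cases}[C\vee A]\neg\neg C&\text{if }\K=\Po,\\ \neg[C\vee A]\neg C&\text{if }\K=\Rk.\end{cases}
\]
In both cases this is equivalent to a negation. By Lemma \ref{L:succ}, for every theory $\Gamma$:
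\begin{equation}\label{E:kappa}
\text{if $\kappa(C,A)\in\Gamma$, then each $C$-successor of $\Gamma$ containing $A$ is an $A$-successor.}
\end{equation}
For complete $\Gamma$, we have $\kappa(C,A)\in\Gamma$ iff $C$ belongs to every complete $(C\vee A)$-successor (if $\K=\Po$), or to some such successor (if $\K=\Rk$).

For complete $\Gamma$, let $N_\Gamma$ consist of the pairs $(C,t)$ such that $t$ is the type of a complete $C$-successor of $\Gamma$. The type of $(C,t)$ is $t$. The range of $C$ and the order depend on $\K$.
\begin{itemize}
\item If $\K=\Po$, then $C$ ranges over the nonempty subsets of $\A$, each identified with its disjunction. We put $(D,t')<(C,t)$ iff $C\subseteq D$ and $t'\cap C=\emptyset$.
\item If $\K=\Rk$, then $C$ ranges over $\A$. We put $(D,t')<(C,t)$ iff $\kappa(C,D)\notin\Gamma$.
\end{itemize}

\begin{lemma}\label{L:orders}
Let $\Lambda=\mathbb F_\sigma$ and let $\Gamma$ be complete.
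\begin{enumerate}
\item If $\K=\Rk$, then the relation $\kappa(C,D)\in\Gamma$ is a total preorder on the members of $\A$ that are possible at $\Gamma$.
\item $N_\Gamma$ is an order in $\K$. A point $(C,t)$ is $A$-minimal iff $A\in t$ and $\kappa(C,A)\in\Gamma$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{A:orders}.

\begin{lemma}\label{L:atlasF}
$\mathbb F_\sigma$ has an atlas with a single chart $M_\Gamma$ for each complete $\Gamma$. If $\sigma$ is linear, then $M_\Gamma$ is a chain.
\end{lemma}
\begin{proof}
We first check the conditions for $N_\Gamma$. There are only finitely many such orders. If $(C,t)$ is $A$-minimal, then $t$ is the type of a complete $A$-successor, by Lemma \ref{L:orders} and \eqref{E:kappa}. Conversely, if $\Theta$ is a complete $A$-successor, then $(A,\tp(\Theta))$ is $A$-minimal, since $\kappa(A,A)\in\Gamma$. This is (c1).

Let $(\Gamma,C,\Delta,A)$ be any gap. Then $\kappa(C,A)\notin\Gamma$ by \eqref{E:kappa}, so some complete $\Gamma'\supseteq\Gamma$ omits $\kappa(C,A)$. Take a complete $C$-successor $\Theta\supseteq\Delta$ of $\Gamma'$. The point $(C,\tp(\Theta))$ shows that $(\Gamma',N_{\Gamma'})$ exposes the gap. If $\Gamma$ is complete, then $\Gamma'=\Gamma$, which gives (c2).

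If $\sigma$ is weakly centered, let $c$ be $(\A,\tp(\Gamma))$ for $\Po$, and $(\top,\tp(\Gamma))$ for $\Rk$. By Lemma \ref{L:succ}.3 this is a point of $N_\Gamma$. It is minimal: for $\Po$ because every type in $N_\Gamma$ contains $\top$, and for $\Rk$ because $\kappa(\top,D)\in\Gamma$ for all $D$. If $\sigma$ is neither centered nor linear, we put $M_\Gamma:=N_\Gamma$.

Suppose that $\sigma$ is centered and not linear. Then $c<(C,t)$ iff $C\notin\Gamma$, and all points $(C,t)$ with $C\in\Gamma$ have type $\tp(\Gamma)$. Obtain $M_\Gamma$ by deleting these points, except for $c$. Now $c$ is least, and it stands in for the deleted points. So minimality of the remaining points is unchanged, and (c1) is preserved. The points used to expose gaps are not deleted, because $C\in\Gamma'$ implies $\kappa(C,A)\in\Gamma'$ by Lemma \ref{L:succ}.3.

Suppose that $\sigma$ is linear. If $(C,t)$ and $(D,t')$ are incomparable, then the $C$-successor and the $D$-successor are both $(C\vee D)$-successors, by Lemma \ref{L:succ}.2. So they coincide, and $t=t'$. Identifying incomparable points gives a chain $M_\Gamma$ and does not affect minimality.
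\end{proof}

For linear $\sigma$ and $C\in\A$ possible at a theory $\Gamma$, put
\[
e_\Gamma(C):=\{D\in\A\mid D\text{ is possible at }\Gamma\text{ and }\kappa(C,D),\kappa(D,C)\in\Gamma\}.
\]
Since the formulas $\kappa(C,D)$ are negations, Lemma \ref{L:orders}.1 shows that these \emph{classes} partition the possible antecedents. The members of a class have one and the same successor, and $e_\Gamma(C)$ can only grow when $\Gamma$ is extended. For complete $\Gamma$, two possible antecedents have the same minimal point in $M_\Gamma$ iff they lie in the same class. For non-linear $\sigma$, we put $e_\Gamma(C):=\{C\}$.

For an arbitrary order class there is no explicit construction, and one theory may need several charts.

\begin{lemma}\label{L:atlasD}
$\mathbb D_\sigma$ has an atlas.
\end{lemma}
\begin{proof}
For a type $t$, let $\hat t$ be the conjunction of the members of $t$ and the negations of the other members of $\Sigma$. For a set $S$ of types, let $\hat S:=\neg\neg\bigvee_{t\in S}\hat t$. For complete $\Gamma$, let $\theta_\Gamma\in\Gamma$ be the conjunction of:
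\begin{enumerate}
\item[(i)] $\hat t$, where $t=\tp(\Gamma)$;
\item[(ii)] for all $C\in\A$ and all $t$, whichever of $\might C\hat t$ and $\neg\might C\hat t$ lies in $\Gamma$;
\item[(iii)] for all $C,A\in\A$ and all $S$, one formula $\neg\Tr(C,\hat S,A;B)$ from $\Gamma$, if there is any.
\end{enumerate}
The \emph{skeleton} of $\theta_\Gamma$ has the same shape, with a variable $p_\psi$ in place of each $\psi\in\Sigma$ and a new test variable in place of each $B$. Up to renaming test variables, there are finitely many skeletons. Each skeleton $\theta$ is true at some $x$ in some classical model of $Th_\sigma$. Otherwise $\neg\neg\theta\to\bot$ would be a definite member of $\Cl_\sigma$, and $\Gamma$ would be inconsistent. In such a model, give each $y$ the type $\{\psi\mid p_\psi y\}$.

\emph{Claim.} Every finite subset of $U_x$ extends to a finite $M\subseteq U_x$, with the same notion of $A$-minimality as $U_x$ for all $A\in\A$, which is a chart for every complete $\Gamma$ with this skeleton.

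Add $x$ as the point $c$ if $\sigma$ is weakly centered. Add a witness for each unnegated conjunct in (ii). For each conjunct in (iii), formula \eqref{E:inc} fails, so we can add a point with type in $S$ which is $C$-minimal but not $A$-minimal. Then, whenever a chosen point has $A\in\A$ in its type without being $A$-minimal, add an $A$-minimal point below it, by Lemma \ref{L:limit}. This process stops, because no $A$ is used twice along a descending chain of added points.

The resulting $M$ has the same notion of minimality as $U_x$, and $M\in\K$ by (Th3). Condition (c3) follows from (i), (ThW) and (ThC). Condition (c1) follows from (ii) and Lemma \ref{L:canon}.4. For (c2), let $(\Gamma,C,\Delta,A)$ be a gap, and let $S$ be the set of types of the complete extensions of $\Delta$. Then $\hat S\in\Delta$. If $\Gamma$ contained $\Tr(C,\hat S,A;B)$ for all $B$, then $\Delta$ would be an $A$-successor. So (iii) has a conjunct for $C,A,S$, and the point added for it exposes the gap. The Claim is proven.

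For each skeleton, fix one such chart. In addition, for all $C,A\in\A$ and all $t\ni A$, fix one with a point of type $t$ that is $C$-minimal but not $A$-minimal, provided that some model of the skeleton has such a point in $U_x$. Let $\mathbb M(\Gamma)$ consist of the charts fixed for the skeleton of $\theta_\Gamma$.

It remains to expose an arbitrary gap $(\Gamma,C,\Delta,A)$. For each type $t$, let $Z_t$ be the set of those formulas $\theta_{\Gamma'}$ whose skeleton has the following property: in each of its models, every $C$-minimal point of type $t$ that satisfies $p_A$ is $A$-minimal. Put
\[
X_t:=\Gamma\cup\{\might C(E\wedge\hat t)\mid E\in\Delta\}\cup\{\neg\theta\mid\theta\in Z_t\}.
\]
Suppose that every $X_t$ is inconsistent. Then there are one $E\in\Delta$, and finite disjunctions $\delta_t$ of members of $Z_t$, such that $\neg\neg\theta\in\Gamma$ for
\[
\theta:=\bigwedge_t(\neg\might C(E\wedge\hat t)\vee\delta_t).
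\]
Let $\theta'$ result from $\theta$ by passing to skeletons, with pairwise distinct test variables, and replacing $E$ by a new variable $r$. Suppose that $\theta'$ is true at $x$ in a classical model, and that a $C$-minimal point $y$ of type $t$ satisfies $r$ and $p_A$. Then the skeleton of some member of $Z_t$ is true at $x$, so $y$ is $A$-minimal. Thus $\neg\neg\theta'\to\Tr(p_C,r,p_A;p)$, with $p$ new, is a definite member of $\Cl_\sigma$. By substitution, $\Tr(C,E,A;B)\in\Gamma$ for all $B$. This makes $\Delta$ an $A$-successor of $\Gamma$, a contradiction.

So some $X_t$ extends to a complete theory $\Gamma'$. By Lemma \ref{L:canon}.4, $\Gamma'$ has a complete $C$-successor $\Theta\supseteq\Delta$ of type $t$. Since $\theta_{\Gamma'}\in\Gamma'$, we have $\theta_{\Gamma'}\notin Z_t$. Hence some $M\in\mathbb M(\Gamma')$ has a point of type $t$ that is $C$-minimal but not $A$-minimal.
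\end{proof}

\subsection{The countermodel}
Fix an atlas, namely that of Lemma \ref{L:atlasF} if $\Lambda=\mathbb F_\sigma$. An \emph{open state} is a theory. A \emph{settled state} is a pair $(\Gamma,M)$ with $\Gamma$ complete and $M\in\mathbb M(\Gamma)$. We write $|s|$ for the theory of a state $s$. We put $s\sqsubseteq s'$ iff $s=s'$, or $s$ is open and $|s|\subseteq|s'|$. An antecedent $C$ is \emph{absorbed} at $s$ if $\sigma$ is centered and $\neg\neg C\in|s|$. In that case $|s|$ has no $C$-successor other than itself.

\begin{definition}
Suppose that $C\in\A$ is not absorbed at $s$ and that $|s_1|$ is a $C$-successor of $|s|$. Let $e:=e_{|s|}(C)$. Then $C$ gives rise to:
\begin{itemize}
\item a \emph{free edge} $s\to s_1$ with label $(e,*)$, if both states are open, or if $s$ is settled and $\sigma$ is not linear;
\item a \emph{placed edge} $s\to s_1$ with label $(e,m)$, if $s=(\Gamma,M)$, the theory $|s_1|$ is complete, $m$ is a $C$-minimal point of $M$ of type $\tp(|s_1|)$, and, for linear $\sigma$, the state $s_1$ is settled.
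\end{itemize}
We say that these labels \emph{contain} the members of $e$. We put $(e,\pi)\leq(e',\pi')$ iff $e\subseteq e'$ and $\pi\in\{*,\pi'\}$.

A \emph{lift} of an edge $s\to s_1$ is an edge $s'\to s_1'$ with $s\sqsubseteq s'$, $s_1\sqsubseteq s_1'$ and a label at least as large. If $\sigma$ is centered and $s$ is open, we also count as a lift the \emph{collapse} to a single state $s'=s_1'$ with $s\sqsubseteq s'$ and $s_1\sqsubseteq s'$.
\end{definition}

Note that if $s$ is settled and $C$ is not absorbed at $s$, then (c1) provides a placed edge from $s$ to every settled state whose theory is a $C$-successor of $|s|$.

\begin{lemma}\label{L:edges}
\begin{enumerate}
\item If $\Delta$ is a $C$-successor of $|s|$ and $C\in\A$ is not absorbed at $s$, then $C$ gives rise to an edge from $s$ to a state with theory $\Delta$.
\item If $s\sqsubseteq s'$, then every edge $s\to s_1$ has a lift beginning at $s'$.
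\item If $s_1\sqsubseteq s_1'$, then every edge $s\to s_1$ has a lift ending at $s_1'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) A free edge will do, unless $s$ is settled and $\sigma$ is linear. In that case every extension of $\Delta$ is a $C$-successor and so equals $\Delta$. Thus $\Delta$ is complete, and we use a placed edge.

(Part 2) Let the edge arise from $C$. We may assume $s\neq s'$, so that $s$ and $s_1$ are open. Take a $C$-successor $\Delta'\supseteq|s_1|$ of $|s'|$, complete if $s'$ is settled. If $C$ is absorbed at $s'$, then $\Delta'=|s'|$, and we collapse to $s'$. Otherwise use the free edge to $\Delta'$ if $s'$ is open, and a placed edge to a settled state with theory $\Delta'$ if $s'$ is settled.

(Part 3) Let the edge arise from $C$. We may assume $s_1\neq s_1'$, so that $s_1$ is open. If $s$ is settled, then $\sigma$ is not linear, and $|s_1'|$ is a $C$-successor of $|s|$. It equals $|s_1|$ if the edge is placed. So there is an edge $s\to s_1'$ with the same label.

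If $s$ is open, take $\Gamma'\supseteq|s|$ with $C$-successor $|s_1'|$, and choose $\Gamma'$ complete if $s_1'$ is settled. If $C$ is absorbed at $\Gamma'$, then $\Gamma'=|s_1'|$, and we collapse to $s_1'$. Otherwise use the free edge from $\Gamma'$ if $s_1'$ is open, and a placed edge from a settled state with theory $\Gamma'$ if $s_1'$ is settled.
\end{proof}

We now unravel the states into finite labelled trees $T_k(s)$, identifying isomorphic trees. The root of $T_k(s)$ carries the type $\tp(|s|)$. If $s$ is settled, the root also carries its chart and is called settled; otherwise it is called open. If $k=0$, there are no further nodes. If $k>0$, consider the pairs $(\varepsilon,T_{k-1}(s_1))$ given by edges $s\to s_1$ with label $\varepsilon$. For each distinct such pair, the root has one child, with label $\varepsilon$ and subtree $T_{k-1}(s_1)$.

There are finitely many types, charts and labels. Hence $\mathcal T:=\{T_d(s)\mid s\text{ a state}\}$ is a finite set of finite trees. For a node $u$, let $t(u)$ be its type, and let $r(u)$ be $d$ minus its distance from the root. We say that $u$ \emph{represents} $s$ if the subtree at $u$ is $T_{r(u)}(s)$. Working downwards in each tree of $\mathcal T$, we fix for each node $u$ a state $s_u$ that it represents. We do this so that for each child $v$ of $u$ there is an edge $s_u\to s_v$ with the label of $v$.

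\begin{definition}
A \emph{morphism} is a map $h$ between trees in $\mathcal T$ such that, for each node $u$:
\begin{enumerate}
\item $r(u)\leq r(hu)$ and $t(u)\subseteq t(hu)$, and if $u$ carries a chart, then $hu$ carries the same chart;
\item for each child $v$ of $u$, either $hv$ is a child of $hu$ with a label at least as large as that of $v$, or else $\sigma$ is centered, $u$ is open and $hv=hu$.
\end{enumerate}
\end{definition}
The morphisms include the identities and are closed under composition.

Each tree becomes a first-order structure as follows. The predicate $p$ holds at $u$ iff $p\in t(u)$. The set $U_u$ consists of the children of $u$, together with $u$ itself if $\sigma$ is weakly centered. If $u$ is open, then $<_u$ is empty. If $u$ carries the chart $M$, then each $v\in U_u$ has a set of \emph{available places}
\[
P_u(v):=\begin{cases}\{c\}&\text{if }v=u,\\ \{m\}&\text{if $v$ is a child with label }(e,m),\\ \{m\in M\mid m\text{ is $C$-minimal}\}&\text{if $v$ is a child with label }(\{C\},*).\end{cases}
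\]
This set is nonempty, by (c1). In the first two cases we say that $v$ is \emph{placed} at the point in question, and then $v$ has the type of that point. We put $v<_uv'$ iff every point of $P_u(v)$ lies below every point of $P_u(v')$.

Morphisms can only shrink the sets of available places, and they keep placed nodes placed. So they are homomorphisms, and $\mathcal T$ is a finite system. We also note that
\begin{equation}\label{E:centre}
\text{if $\sigma$ is centered and $v$ is a child of a settled node $u$, then $u<_uv$.}
\end{equation}
Indeed, the edge to $v$ arises from some $C\notin t(u)=t(c)$, and all points of $P_u(v)$ have $C$ in their type.

\begin{lemma}\label{L:lift}
Let $u$ be a node of a tree in $\mathcal T$.
\begin{enumerate}
\item If $s_u\sqsubseteq s'$, then there is a morphism $h$ such that $hu$ represents $s'$. Suppose also that $v$ is a child of $u$, and that an edge from $s'$ with label $\varepsilon$ lifts the edge $s_u\to s_v$. Then $h$ can be chosen so that $hv$ is a child of $hu$ with label $\varepsilon$.
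\item For all $v_1,\dots,v_n\in U_u$, there is a morphism $h$ such that $hu$ is settled and all the $hv_i$ are placed.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) Let $u_0,\dots,u_j=u$ be the branch from the root to $u$. Put $s_j':=s'$. Use Lemma \ref{L:edges}.3 to lift the edges of the branch, from the last to the first, obtaining states $s_i'\sqsupseteq s_{u_i}$. These lifts determine nodes $u_i'$ of $T_d(s_0')$ that represent $s_i'$. Each $u_{i+1}'$ is a child of $u_i'$ or, after a collapse, equal to it. Hence $r(u_i')\geq r(u_i)$. Map $u_i$ to $u_i'$, and map $v$ according to the prescribed lift.

Extend the map downwards, maintaining that each node $w$ goes to a node that represents some state $\sqsupseteq s_w$ and has $r$-value at least $r(w)$. Lemma \ref{L:edges}.2 provides suitable images for the remaining children of $w$. The result is a morphism.

(Part 2) Every state lies $\sqsubseteq$-below a settled one, so by Part 1 we may assume that $u$ is settled. Let $v$ be a child that is not placed, and choose a settled $s_1'\sqsupseteq s_v$. There is a placed edge $s_u\to s_1'$ lifting $s_u\to s_v$, so Part 1 gives a morphism that places $v$. Repeat this at most $n$ times.
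\end{proof}

\begin{lemma}\label{L:th}
$\mathcal T$ forces $Th_\sigma$. If $\K=\Rk$, it also forces cotransitivity:
\[
y<_xz\wedge Uxv\to y<_xv\vee v<_xz.
\]
\end{lemma}
\begin{proof}
(Th1) and (ThW) hold in every tree, the latter because $c$ is minimal. The lengths of $<_u$-chains have a common finite bound, and this implies (Th2) intuitionistically.

Suppose that some nodes force the configuration that (Th3) forbids for $N$. By Lemma \ref{L:lift}.2 we may assume that they are all placed. Then $N$ is a pull-back of a chart. So $N\in\K$, a contradiction.

For (ThC), let $v$ be a child of $u$. The edge $s_u\to s_v$ arises from some $C$ with $\neg\neg C\notin|s_u|$. Choose a settled $s'\sqsupseteq s_u$ with $C\notin|s'|$, and take $h$ from Lemma \ref{L:lift}.1. Since $C\in t(hv)\setminus t(hu)$, the node $hv$ is a child of $hu$. By \eqref{E:centre} we have $hu<_{hu}hv$. So $\neg\,u<_uv$ is not forced.

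For (ThS), let $\sigma$ be linear. An edge from a given state is determined by its class $e$, so distinct children have distinct classes. At a settled node $u$, distinct members of $U_u$ are therefore placed at distinct points of a chain. So it suffices, given distinct $v,v'\in U_u$, to find a morphism that settles $u$ and keeps them distinct. If one of them is $u$, the preceding paragraph does this. Otherwise, let their edges arise from $C$ and $D$. Their classes differ, so we may assume $\kappa(C,D)\notin|s_u|$. Choose a settled $s'\sqsupseteq s_u$ whose theory omits $\kappa(C,D)$, and take the corresponding $h$. If $hv=hv'$, then either this node is $hu$ and $C\in|s'|$, or its label contains both $C$ and $D$. Either way $\kappa(C,D)\in|s'|$, a contradiction.

Finally, let $\K=\Rk$. Each set $P_u(v)$ is an antichain in a ranked order, so it lies within one rank. Hence every $<_u$ is ranked, and cotransitivity holds in every tree.
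\end{proof}

\begin{lemma}\label{L:truth}
Let $u$ be a node of $T\in\mathcal T$, and let $\psi\in\Sigma$ have depth at most $r(u)$. Then $T$ forces $ST_x(\psi)$ at $x=u$ iff $\psi\in t(u)$.
\end{lemma}
\begin{proof}
We use induction on $\psi$, for all trees and nodes at once. Morphisms do not decrease $r$, so IH remains applicable after any morphism. Variables, $\top$, $\bot$, $\wedge$ and $\vee$ are immediate.

\emph{Case 1.} $\psi=A\to B$. If $\psi\in t(u)$, then $\psi\in t(hu)$ for every morphism $h$, and IH applies. If $\psi\notin t(u)$, then some theory extending $|s_u|$ contains $A$ and omits $B$. It is the theory of a state $s'\sqsupseteq s_u$: take $s_u$ itself if it is settled, and the open state otherwise. Now use Lemma \ref{L:lift}.1 and IH.

\emph{Case 2.} $\psi$ is $[A]B$ or $\might AB$. We first prove two claims. They concern any node $u$ such that $r(u)$ is at least the depth of $\psi$, so that IH applies to $A$ and $B$ at all members of $U_u$.

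\emph{Claim 1.} If $u$ represents $s$ and $\Delta$ is an $A$-successor of $|s|$, then $\Min_A(u,v)$ is forced for some $v$ of type $\tp(\Delta)$.

If $A$ is absorbed at $s$, then $\Delta=|s|$, and we take $v=u$. Otherwise, Lemma \ref{L:edges}.1 gives a child $v$ of type $\tp(\Delta)$ whose label contains $A$. In both cases $A\in t(v)$. Suppose that after some morphism there is a node $z$ below the image of $v$ with $A\in t(z)$. After a further morphism, the images of $z$ and $v$ are placed at points $m'<m$. The image of $v$ is either the image of $u$, or a child of it whose label contains $A$. In both cases $m$ is $A$-minimal. This contradicts $A\in t(m')$. By IH, $\Min_A(u,v)$ is forced.

\emph{Claim 2.} If $\Min_A(u,v)$ is forced, then some $A$-successor of $|s_u|$ has type $t(v)$.

By IH, $A\in t(v)$. If $v=u$, use Lemma \ref{L:succ}.3. If $v$ is placed at an $A$-minimal point, use (c1). If $|s_v|$ is an $A$-successor of $|s_u|$, we are also done. We show that the remaining situation is impossible. In it, $v$ is a child of $u$ which is either placed at a point that is not $A$-minimal, or attached by a free edge, arising from some $C$, such that $(|s_u|,C,|s_v|,A)$ is a gap.

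The second alternative reduces to the first. The gap is exposed by a settled state $s'=(\Gamma',M)\sqsupseteq s_u$. This follows from (c2) if $s_u$ is settled, and from the definition of an atlas if it is open. Let $\Theta$ and $m$ be the theory and the point that witness this. The antecedent $C$ is not absorbed at $s'$. For otherwise $\Theta=\Gamma'$, so the least point $c$ would be the only $C$-minimal point, and it would be $A$-minimal. Hence there is an edge placed at $m$ from $s'$ to a settled state $\sqsupseteq s_v$ with theory $\Theta$. By Lemma \ref{L:lift}.1, some morphism places $v$ at $m$.

Since forcing is preserved along morphisms, we may thus assume that $u$ represents a settled state $(\Gamma,M)$, and that $v$ is a child placed at a point $m$ which is not $A$-minimal. As $A\in t(m)$, there is an $A$-minimal $m'<m$. By (c1), $t(m')$ is the type of a complete $A$-successor of $\Gamma$. If $A$ is not absorbed, then $u$ has a child $z$ placed at $m'$. If $A$ is absorbed, take $z=u$ and use \eqref{E:centre}. In both cases $z<_uv$ and $A\in t(z)$. By IH this contradicts $\Min_A(u,v)$, and Claim 2 is proven.

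Now let $\psi=\might AB$. If $\psi\in t(u)$, then some $A$-successor of $|s_u|$ contains $B$, so Claim 1 and IH show that $\psi$ is forced. The converse follows from Claim 2 and IH.

Let $\psi=[A]B$. If $\psi\in t(u)$, then $\psi\in t(hu)$ for every morphism $h$, so Claim 2 at $hu$ and IH show that $\psi$ is forced. If $\psi\notin t(u)$, then by Lemma \ref{L:canon}.3 there is a state $s'\sqsupseteq s_u$ whose theory has an $A$-successor omitting $B$. Lemma \ref{L:lift}.1, Claim 1 and IH show that $\psi$ is not forced.
\end{proof}

This brings us to the main results.

\begin{theorem}\label{T:main}
Let $\Lambda$ be $\mathbb F_\sigma$ for a standard $\sigma$, or $\mathbb D_\sigma$ for a non-linear $\sigma$. For every $\phi\in\mathcal L$, the following are equivalent:
\begin{enumerate}
\item $\phi\in\Lambda$.
\item $Th_\sigma\vdash_i\forall xST_x(\phi)$.
\item Every finite system that forces $Th_\sigma$ forces $\forall xST_x(\phi)$.
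\end{enumerate}
Moreover, completeness is strong. For $X,Y\subseteq\mathcal L$, some finite disjunction of members of $Y$ is derivable from $\Lambda\cup X$ by modus ponens iff no node of a Kripke sheaf forces, under some assignment, all of $Th_\sigma\cup ST_x(X)$ and none of $ST_x(Y)$.
\end{theorem}
\begin{proof}
Lemma \ref{L:sound} gives $1\Rightarrow2$, and $2\Rightarrow3$ is soundness for systems. If $\phi\notin\Lambda$, then some theory $\Gamma$ omits $\phi$. By Lemmas \ref{L:atlasF} and \ref{L:atlasD} there is an atlas. By Lemmas \ref{L:th} and \ref{L:truth}, the finite system $\mathcal T$ forces $Th_\sigma$ and refutes $\phi$ at the root of $T_d(\Gamma)$.

For the last statement, use the strong completeness of $\vdash_i$ for Kripke sheaves (see \cite[Section 4.2]{olk}). The semantic condition holds iff $Th_\sigma\vdash_i\forall xST_x(\bigwedge X'\to\bigvee Y')$ for some finite $X'\subseteq X$ and $Y'\subseteq Y$. Now apply $1\Leftrightarrow2$.
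\end{proof}

\begin{theorem}\label{T:dec}
If membership in $\K$ is decidable, then $\Int_\sigma$ is decidable. In particular, the intuitionistic counterparts of $\mathsf{PCL}$, $\mathsf V$, $\mathsf{VW}$, $\mathsf{VC}$, $\mathsf{VS}$ and $\mathsf{C2}$ are finitely axiomatizable and decidable.
\end{theorem}
\begin{proof}
$\Int_\sigma$ is recursively enumerable because $Th_\sigma$ is. Forcing in a finite system is computable. By Theorem \ref{T:main}, the complement of $\Int_\sigma$ is therefore enumerable, provided that we can decide whether a finite system forces $Th_\sigma$.

In a finite system, (Th2) follows from (Th1), since chains have bounded length. If some elements force the configuration of $N\notin\K$, then the distinct ones among them force the configuration of an order $N'$ of which $N$ is a pull-back. Then $N'\notin\K$ too. So (Th3) needs checking only for orders no larger than the largest structure. The other axioms are finite in number.
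\end{proof}

\section{Relations with other logics}\label{S:other}
The logics $\Int_\sigma$ stand to classical and to intuitionistic logic as Simpson \cite{simpson} requires of intuitionistic modal logics.

\begin{proposition}
For every specification $\sigma$:
\begin{enumerate}
\item $\Cl_\sigma$ is the least logic containing $\Int_\sigma$ and $p\vee\neg p$.
\item The plain members of $\Int_\sigma$ are the intuitionistic tautologies.
\item $\Int_\sigma$ has the disjunction property.
\end{enumerate}
\end{proposition}
\begin{proof}
(Part 1) $\Cl_\sigma$ is a logic containing both. Let $\phi\in\Cl_\sigma$, and obtain $\phi'$ by replacing each $[A]B$ in $\phi$ by $[A]\neg\neg B$. Then $ST_x(\phi')$ is equivalent to $ST_x(\phi)^K$. As in Lemma \ref{L:sound}, Kuroda's theorem gives $\neg\neg\phi'\in\Int_\sigma$. Given excluded middle, this formula is equivalent to $\phi$.

(Part 2) Turn each node of a Kripke model into a one-element structure $\{o\}$, with $<_o$ empty and with $Uoo$ iff $\sigma$ is weakly centered. The resulting system forces $Th_\sigma$.

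(Part 3) Take the disjoint union of finite systems that force $Th_\sigma$ and refute the two disjuncts. Add a one-element structure as in Part 2, with all variables false, and add all maps out of it as morphisms. The new system forces $Th_\sigma$ and refutes the disjunction.
\end{proof}

Different order classes may have the same classical logic. The intuitionistic counterpart does not depend on which of them is chosen.

\begin{proposition}
For non-linear $\sigma$ and $\sigma'$, we have $\Int_\sigma=\Int_{\sigma'}$ iff $\Cl_\sigma=\Cl_{\sigma'}$.
\end{proposition}
\begin{proof}
From left to right, use Part 1 of the preceding proposition. For the converse, note that (BW) is in $\Cl_\sigma$ only if $\sigma$ is weakly centered, as $U_x=\emptyset$ shows. Likewise, (BC) is in $\Cl_\sigma$ only if $\sigma$ is centered, as a two-point antichain containing $x$ shows. So $\Cl_\sigma$ determines $\mathbb D_\sigma$, which is $\Int_\sigma$ by Theorem \ref{T:main}.
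\end{proof}

Finally, it would not have been enough to add the usual preferential postulates, in both their forms, to $\mathsf{IntCK}$.

\begin{example}
Take a two-node Kripke model with domain $\{a,b\}$, and a proposition $Q$ true only at the upper node. At every world, let an antecedent $A$ select $a$ iff $A(a)$, and select $b$ iff $A(b)\wedge(A(a)\to Q)$. Let both conditionals quantify over the selected worlds. This validates $\mathsf{IntCK}$, (B1) and (B2). It also validates ordinary cautious monotonicity, that is, (B3) with the premise $[A]B$.

Now let $p$ hold at $b$, and at $a$ iff $Q$. Let $q$ hold at $a$, and at $b$ iff $Q$. The lower node forces $[\top]\neg\neg p$ and $[\top]q$, but not $[p]q$. So the double negation in (B3) cannot be dropped.
\end{example}

\section{Conclusion, discussion, and future work}\label{S:concl}
The logics of Burgess, Lewis and Stalnaker considered here have intuitionistic counterparts in the full language which are finitely axiomatizable, decidable, and strongly complete for an intuitionistic reading of closeness. For every order class, the counterpart is obtained from the classical logic by one uniform rule.

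One may ask how much depends on our choice of $Th_\sigma$. Theorem \ref{T:main} shows that the logic is unchanged when $Th_\sigma$ is extended by any principles forced in the systems $\mathcal T$. By Lemma \ref{L:th}, we may thus describe ranked and linear orders by cotransitivity, as is customary in constructive mathematics. Since chains in $\mathcal T$ have bounded length, we may also assume induction for all predicates of intuitionistic higher-order logic. Proposition \ref{P:nogo} shows that there are limits to this freedom. We make no claim about readings on which closeness is a decidable relation.

Three questions remain open in this paper. First, our conditions concern one world and its order at a time. They do not cover Lewis's uniformity and absoluteness, which connect the orders of different worlds. Second, we have not determined the exact complexity of the logics; the size of our countermodels is bounded only by a tower of exponentials whose height grows with the depth of the formula. Third, we do not know whether $\Int_\sigma$ is finitely axiomatizable whenever $\Cl_\sigma$ is. Interval orders and semiorders are the natural cases to try.

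\appendix
\section{Proof of Lemma \ref{L:orders}}\label{A:orders}
In this appendix, `successor' means a complete successor of the complete theory $\Gamma$. We use Lemma \ref{L:succ} and the description of $\kappa$ that follows \eqref{E:kappa}.

\emph{Case 1.} $\K=\Po$. The relation on $N_\Gamma$ is irreflexive, because a $C$-successor contains a member of $C$. It is transitive: if $(E,t'')<(D,t')<(C,t)$, then $C\subseteq D\subseteq E$, and $t''$ is disjoint from $D$ and hence from $C$.

Let $A\in t$. If $\kappa(C,A)\notin\Gamma$, then some $(C\vee A)$-successor $\Theta$ omits $C$ and so contains $A$. Then $(C\cup\{A\},\tp(\Theta))<(C,t)$, so $(C,t)$ is not $A$-minimal.

Conversely, let $\kappa(C,A)\in\Gamma$, and suppose that $(D,t')<(C,t)$ with $A\in t'$. Since $C\subseteq D$, any $(D\vee A)$-successor containing $A$ is a $(C\vee A)$-successor, and so contains $C$. Hence every $(D\vee A)$-successor contains $D$, that is, $\kappa(D,A)\in\Gamma$. A $D$-successor of type $t'$ is therefore a $(D\vee A)$-successor. It contains $A$, so it contains $C$, as just shown. This contradicts $t'\cap C=\emptyset$.

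\emph{Case 2.} $\K=\Rk$. If $C$ is possible and $C\to D\in\Lambda$, then $D$ is possible. For otherwise $[D]\bot\in\Gamma$, so $[D]\neg\neg C\in\Gamma$, and every $C$-successor would be a $D$-successor. Thus, if $C$ is possible, there is a $(C\vee D)$-successor for every $D$. It contains $C$ or $D$, which proves totality and reflexivity.

For transitivity, let $\kappa(C,D),\kappa(D,E)\in\Gamma$. Then $F:=C\vee D\vee E$ is possible. Call a formula \emph{present} if some $F$-successor contains it. If $E$ is present, then $\neg[F]\neg(D\vee E)\in\Gamma$, so all $(D\vee E)$-successors are $F$-successors. One of them contains $D$, so $D$ is present. In the same way, if $D$ is present, then so is $C$. At least one of the three is present, hence $C$ is. An $F$-successor containing $C$ is a $(C\vee E)$-successor, so $\kappa(C,E)\in\Gamma$. This proves Part 1, and it follows that $N_\Gamma$ is ranked.

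Let $A\in t$. If $\kappa(C,A)\notin\Gamma$, take a $(C\vee A)$-successor $\Theta$. It omits $C$, so it contains $A$ and is an $A$-successor. Then $(A,\tp(\Theta))<(C,t)$, so $(C,t)$ is not $A$-minimal.

Conversely, let $\kappa(C,A)\in\Gamma$, and let $(D,t')$ be a point with $A\in t'$. By totality, $\kappa(A,D)$ or $\kappa(D,A)$ is in $\Gamma$. In the second case, a $D$-successor of type $t'$ is a $(D\vee A)$-successor containing $A$. So $\kappa(A,D)\in\Gamma$ in both cases. Transitivity gives $\kappa(C,D)\in\Gamma$, so $(D,t')$ is not below $(C,t)$. \qed

\end{document}
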